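\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\EXP}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}

\title{Triangle Symmetry and Explosion of the Yule Cascades\\
Associated with the Fractional Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dascaliuc, Pham, Thomann and Waymire on the explosive, non-explosive, hyperexplosive and non-hyperexplosive regimes of the doubly stochastic Yule (DSY) cascade for the Navier-Stokes equations in $\R^d$ with dissipation $(-\Delta)^\gamma$. A wave vector and its two offspring form a random triangle whose law, up to a power weight, is invariant under all permutations of the sides. Averaging over the permutations reduces the explosive regime to the triangle inequality. No density of the ratios is computed and all dimensions are treated together. The argument also enlarges the proven range of explosion from $\gamma\ge\frac{d+3}{6}$ to $\gamma\ge\frac{d+2}{6}$.
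\end{abstract}

\tableofcontents

\section{Introduction}

The incompressible Navier-Stokes equations with fractional dissipation,
\begin{equation}\label{nse}\tag*{$\textup{(NSE)}_{d,\gamma}$}
u_t+(-\Delta)^\gamma u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad x\in\R^d,
\end{equation}
are preserved by the scaling $u\mapsto\lambda^{2\gamma-1}u(\lambda x,\lambda^{2\gamma}t)$. On the Fourier side, this scaling singles out the weight $|\xi|^{-(d+1-2\gamma)}$. When $\frac12<\gamma<\frac{d+2}{4}$, division of $\hat u$ by this weight turns the mild form of \ref{nse} into an equation for an average over a branching process, in which a wave vector waits an exponential time and then splits in two. The idea originates with Le Jan and Sznitman \cite{lejan} for $d=3$, $\gamma=1$, and the general class of \emph{doubly stochastic Yule (DSY) cascades} was defined in \cite{part1}. Two questions govern the use of such a cascade: whether some line of descent is completed in finite time (\emph{explosion}), and whether all of them are completed by a common finite time (\emph{hyperexplosion}).

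For $\gamma=1$, explosion in dimension $3$ and non-explosion in dimensions $d\ge12$ were proved in \cite{part2}. Dascaliuc, Pham, Thomann and Waymire \cite[Sec.\ 3.2]{dptw} then gave four general criteria and deduced from them a classification in terms of $(d,\gamma)$. These two theorems are the subject of the present note; they appear below as Theorems \ref{criteria} and \ref{regions}. The proof in \cite{dptw} rests on an explicit formula, hypergeometric for $d\ge2$, for the density of the ratio of an offspring's length to its parent's. It takes the non-explosion criterion from \cite{part2}, where it is reached through cut-sets and nonhomogeneous Galton-Watson processes. The case $d=1$ requires its own argument, made up of another density, an integral inequality and a further explosion criterion from \cite{part2}.

Here the analysis is replaced by a single symmetry. Put
\begin{equation}\label{kappa}
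\kappa=d+3-6\gamma .
\end{equation}
A parent and its two offspring are the sides of a triangle. It turns out that the role of parent can be handed to any of the three sides, at the price of weighting that side by its length to the power $\kappa$ (Proposition \ref{symmetry}). After averaging over the three choices, the quantity that governs explosion becomes the mean of an expression which, by the triangle inequality, is \emph{pointwise} positive as soon as $\kappa\le1$. This one condition covers both cases treated in \cite{dptw}, namely $\kappa\le0$ and $d=1$. On the probabilistic side, the non-explosion and hyperexplosion criteria both follow from summing one geometric series.

Several ingredients come from earlier work. The Kelvin inversion, which exchanges two of the sides, is used in a remark in \cite[Sec.\ 3.1]{dptw} to interpret the case $\kappa=0$, and Proposition \ref{moments}(i) is obtained there from the explicit density. Permuting the members of a triad by rescaling is the device known in turbulence theory as the Zakharov-Kraichnan transformation \cite{kraichnan}, \cite[Chap.\ 3]{zlf}. The greedy ray is from \cite{part2}; its combination with the law of large numbers, and the use of subadditivity for hyperexplosion, are from \cite{dptw}. First-moment bounds are standard for branching random walks \cite{shi}, and much finer results on sums along their rays can be found in \cite{ahs}. What we add is the use of the full permutation group, and the resulting identities \eqref{max} and \eqref{min}. The proofs of the two theorems do not invoke any result from these references.

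The note is organized as follows. Section \ref{cascade} begins with the definition of the cascade. The symmetry and its consequences are established in Section \ref{ratios}, and both theorems are proved in Section \ref{explosion}. Section \ref{remarks} comments on the resulting parametric regions.

\section{The $(d,\gamma)$-DSY cascade}\label{cascade}

Throughout, $d\ge1$, $\gamma\in(\frac12,\frac{d+2}{4})$ and $a=d+1-2\gamma$, so that $\frac d2<a<d$ and $\kappa=3a-2d$. For $\xi\in\R^d\setminus\{0\}$, consider the probability density
\begin{equation}\label{H}
H(\eta|\xi)=c\,|\xi|^{2a-d}\,|\eta|^{-a}\,|\xi-\eta|^{-a},\qquad \eta\in\R^d .
\end{equation}
The value of the normalizing constant $c=c_{d,\gamma}$ plays no role. Let $\T=\bigcup_{n\ge0}\{1,2\}^n$ be the binary tree with root $\emptyset$. We write $|v|$ for the generation of a vertex $v$, and $v|j$ for the vertex of generation $j$ on the path to $v$. The same notation is used along infinite rays.

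\begin{defin}[\cite{dptw}]
Let $W_\emptyset=\xi\ne0$ and $\F_n=\sigma(W_u:|u|\le n)$. Given $\F_n$, the vertices $v$ of generation $n$ split independently: $W_{v1}$ has density $H(\cdot|W_v)$, and $W_{v2}=W_v-W_{v1}$. Let $\{T_v\}_{v\in\T}$ be i.i.d.\ mean-one exponential variables, independent of $\{W_v\}_{v\in\T}$. The \emph{$(d,\gamma)$-DSY cascade} is the family $Y_v=|W_v|^{-2\gamma}T_v$, $v\in\T$. Set
\[
S=\sup_{n\ge0}\,\min_{|v|=n}\sum_{j=0}^nY_{v|j},\qquad
L=\sup_{n\ge0}\,\max_{|v|=n}\sum_{j=0}^nY_{v|j}.
\]
The cascade is \emph{a.s.\ explosive} if $S<\infty$ a.s., and \emph{non-explosive} if $S=\infty$ a.s. It is \emph{a.s.\ hyperexplosive} if $L<\infty$ a.s., and \emph{non-hyperexplosive} if $L=\infty$ a.s.
\end{defin}

\subsection{Symmetry of the ratios}\label{ratios}

Fix a unit vector $e$, let $\eta$ have density $H(\cdot|e)$, and put
\[
R=R_1=|\eta|,\qquad R_2=|e-\eta|,\qquad R_{\max}=\max\{R_1,R_2\},\qquad R_{\min}=\min\{R_1,R_2\}.
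\]
The measure $H(\eta|\xi)\,d\eta$ is unchanged when one dilation or orthogonal map is applied to both $\xi$ and $\eta$. Therefore, for $|v|=n$,
\begin{equation}\label{selfsimilar}
\left(\frac{|W_{v1}|}{|W_v|},\frac{|W_{v2}|}{|W_v|}\right)\ \text{is independent of $\F_n$ and has the law of $(R_1,R_2)$.}
\end{equation}
The substitution $\eta\mapsto e-\eta$ shows that $(R_1,R_2)$ and $(R_2,R_1)$ have the same law. Since $a<d<2a$, the function $\ln|\eta|\,H(\eta|e)$ is integrable at $0$, at $e$ and at infinity. Hence $\ln R_1$, $\ln R_2$, $\ln R_{\max}$ and $\ln R_{\min}$ are integrable.

\begin{prop}\label{symmetry}
Let $F(x_0,x_1,x_2)$ be a Borel function on $(0,\infty)^3$, homogeneous of degree $\kappa$. Assume that $F\ge0$ or that $F(1,R_1,R_2)$ is integrable. Then $\EXP[F(1,R_1,R_2)]$ is unchanged by every permutation of the three arguments.
\end{prop}

\begin{proof}
By considering positive and negative parts, we may take $F\ge0$. The last two arguments can be exchanged, as just noted, so it suffices to exchange the first two. The inversion $\eta=\zeta/|\zeta|^2$ gives
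\[
|\eta|=\frac1{|\zeta|},\qquad |e-\eta|=\frac{|e-\zeta|}{|\zeta|},\qquad d\eta=\frac{d\zeta}{|\zeta|^{2d}},
\]
and thus $H(\eta|e)\,d\eta=|\zeta|^{3a-2d}H(\zeta|e)\,d\zeta$. Since $3a-2d=\kappa$,
\[
\EXP[F(1,R_1,R_2)]=\EXP\left[R_1^{\kappa}\,F\!\left(1,\frac1{R_1},\frac{R_2}{R_1}\right)\right]=\EXP[F(R_1,1,R_2)].\qedhere
\]
\end{proof}

\begin{prop}\label{moments}
Let $b^*=\frac\kappa2=\frac{d+3}{2}-3\gamma$. Then:
\begin{enumerate}[(i)]
\item $\EXP[R^b]\ge\EXP[R^{b^*}]$ for every $b\in\R$;
\item $\EXP[\ln R_{\max}]>0$ if $\kappa\le1$;
\item $\EXP[\ln R_{\min}]<0$ if $\kappa\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $F=x_0^{\kappa-b}x_1^b$, Proposition \ref{symmetry} reads $\EXP[R^b]=\EXP[R^{\kappa-b}]$. Part (i) follows because $R^b+R^{\kappa-b}\ge2R^{\kappa/2}$.

Let $A>B>C>0$ be the numbers $1,R_1,R_2$ in decreasing order; ties occur only for $\eta$ in a Lebesgue null set. They are the lengths of $e$, $\eta$ and $e-\eta$, so $A\le B+C$. Apply Proposition \ref{symmetry} to $F=x_0^\kappa\ln(\max\{x_1,x_2\}/x_0)$, and add the three expectations in which $1$, $R_1$ and $R_2$ in turn take the place of $x_0$:
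\begin{align}
3\,\EXP[\ln R_{\max}]&=\EXP\left[A^\kappa\ln\frac BA+B^\kappa\ln\frac AB+C^\kappa\ln\frac AC\right]\nonumber\\
&=\EXP\left[(B^\kappa+C^\kappa-A^\kappa)\ln\frac AB+C^\kappa\ln\frac BC\right].\label{max}
\end{align}
If $\kappa\le1$, then $(B/A)^\kappa+(C/A)^\kappa\ge B/A+C/A\ge1$. The integrand in \eqref{max} is then positive, which proves (ii). With $\min$ in place of $\max$, the same step gives
\begin{align}
3\,\EXP[\ln R_{\min}]&=\EXP\left[A^\kappa\ln\frac CA+B^\kappa\ln\frac CB+C^\kappa\ln\frac BC\right]\nonumber\\
&=-\EXP\left[A^\kappa\ln\frac AB+(A^\kappa+B^\kappa-C^\kappa)\ln\frac BC\right].\label{min}
\end{align}
If $\kappa\ge0$, then $B^\kappa\ge C^\kappa$, and (iii) follows.
\end{proof}

\subsection{Explosion and hyperexplosion}\label{explosion}

The general criteria of \cite{dptw} come first, and the classification is then read off from Proposition \ref{moments}.

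\begin{thm}\label{criteria}
For $d\ge1$ and $\gamma\in(\frac12,\frac{d+2}{4})$, the $(d,\gamma)$-DSY cascade is
\begin{enumerate}[(a)]
\item non-explosive if $\EXP[R^b]<\frac12$ for some $b>0$;
\item a.s.\ explosive if $\EXP[\ln R_{\max}]>0$;
\item non-hyperexplosive if $\EXP[\ln R_{\min}]<0$;
\item a.s.\ hyperexplosive if $\EXP[R^{-2\gamma\alpha}]<\frac12$ for some $\alpha\in(0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $m=\EXP[R^b]<\frac12$ for some real $b$. By \eqref{selfsimilar}, $\EXP[|W_v|^b]=|\xi|^bm^{|v|}$, and so
\begin{equation}\label{series}
\EXP\Big[\sum_{v\in\T}|W_v|^b\Big]=|\xi|^b\sum_{n\ge0}(2m)^n<\infty.
\end{equation}

In Part (a) we have $b>0$, so \eqref{series} shows that $M=\sup_v|W_v|^{2\gamma}$ is a.s.\ finite. The nondecreasing sequence $\sigma_n=\min_{|v|=n}\sum_{j=0}^nT_{v|j}$ tends to infinity a.s., because $\EXP[e^{-2\sigma_n}]\le2^n3^{-n-1}\to0$. Thus $S\ge\sup_n\sigma_n/M=\infty$ a.s.

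In Part (d) we have $b=-2\gamma\alpha$. Since $L\le\sum_vY_v$ and $x\mapsto x^\alpha$ is subadditive,
\[
\EXP[L^\alpha]\le\EXP\Big[\sum_{v\in\T}Y_v^\alpha\Big]=\EXP[T_\emptyset^\alpha]\ \EXP\Big[\sum_{v\in\T}|W_v|^b\Big]<\infty .
\]

For Part (b), let $s$ be the ray that always moves to the offspring with the longer wave vector. The vertex $s|n$ is $\F_n$-measurable, so by \eqref{selfsimilar} the ratios $|W_{s|(n+1)}|/|W_{s|n}|$ are i.i.d.\ copies of $R_{\max}$. The ray does not depend on the clocks, so the $T_{s|n}$ are i.i.d.\ exponential variables. As their logarithms are integrable, $\frac1n\ln T_{s|n}\to0$ a.s. The strong law of large numbers now yields
\[
\frac1n\ln Y_{s|n}\to-2\gamma\,\EXP[\ln R_{\max}]<0\qquad\text{a.s.}
\]
By the root test, $S\le\sum_nY_{s|n}<\infty$ a.s. For Part (c), follow the shorter wave vector instead. The limit becomes $-2\gamma\,\EXP[\ln R_{\min}]>0$, and $L\ge\sum_nY_{s|n}=\infty$ a.s.
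\end{proof}

\begin{thm}\label{regions}
Let $d\ge1$, $\gamma\in(\frac12,\frac{d+2}{4})$ and $b^*=\frac{d+3}{2}-3\gamma$. The $(d,\gamma)$-DSY cascade is
\begin{enumerate}[(a)]
\item non-explosive if $\gamma<\frac{d+3}{6}$ and $\EXP[R^{b^*}]<\frac12$;
\item a.s.\ explosive if $\gamma\ge\frac{d+2}{6}$; this includes $d=1$ with every $\gamma\in(\frac12,\frac34)$, and $d\ge2$ with $\gamma\ge\frac{d+3}{6}$;
\item non-hyperexplosive if $\gamma\le\frac{d+3}{6}$;
\item a.s.\ hyperexplosive if $\gamma>\frac{d+3}{6}$ and $\EXP[R^{b^*}]<\frac12$.
\end{enumerate}
The exponent $b^*$ is the optimal one in Theorem \ref{criteria}: $\EXP[R^{b^*}]$ equals $\min_{b>0}\EXP[R^b]$ when $\gamma<\frac{d+3}{6}$, and $\min_{\alpha\in(0,1]}\EXP[R^{-2\gamma\alpha}]$ when $\gamma>\frac{d+3}{6}$.
\end{thm}

\begin{proof}
The hypotheses of (b) and (c) say that $\kappa\le1$ and $\kappa\ge0$, respectively. These parts therefore follow from Proposition \ref{moments}(ii), (iii) and Theorem \ref{criteria}(b), (c).

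If $\gamma<\frac{d+3}{6}$, then $b^*>0$. If $\frac{d+3}{6}<\gamma<\frac{d+2}{4}$, then $b^*=-2\gamma\alpha$ with $\alpha=\frac32-\frac{d+3}{4\gamma}\in(0,\frac12)$. So $b^*$ is an admissible exponent in Theorem \ref{criteria}(a) in the first case, and in Theorem \ref{criteria}(d) in the second. It is optimal by Proposition \ref{moments}(i).
\end{proof}

\subsection{Remarks on the parametric regions}\label{remarks}

\begin{remark}
For $d\ge2$, the strip $\frac{d+2}{6}\le\gamma<\frac{d+3}{6}$ lies outside the range in which explosion is proved in \cite{dptw}. By Theorem \ref{regions}(b), (c), the cascade there is a.s.\ explosive and non-hyperexplosive. The strip contains the classical Navier-Stokes cascade in dimension four ($d=4$, $\gamma=1$), whose explosion was found by numerical integration in \cite[Sec.\ 3.3]{dptw}. As in that paper, the four conditions are sufficient ones, and they do not decide every pair $(d,\gamma)$.
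\end{remark}

\begin{remark}
The density of $R$ is not needed even to test the hypothesis $\EXP[R^{b^*}]<\frac12$. Let $k(p)=\Gamma(\frac{d-p}{2})/\Gamma(\frac p2)$. The Riesz composition formula \cite[Chap.\ I, \S1]{landkof} states that
\[
\int_{\R^d}|\eta|^{-p}|e-\eta|^{-q}\,d\eta=\pi^{d/2}\,k(p)\,k(q)\,k(2d-p-q)\qquad\text{for } 0<p,q<d<p+q .
\]
Take $q=a$, first with $p=a-b^*=d-\frac a2$ and then with $p=a$. Dividing the two identities gives
\[
\EXP[R^{b^*}]=\frac{k(d-\frac a2)^2}{k(a)\,k(2d-2a)} .
\]
For $\gamma=1$ this is about $0.514$ at $d=11$ and $0.490$ at $d=12$, in agreement with the non-explosion result of \cite{part2}. For $d=1$ it differs from the expression printed in \cite[Sec.\ 3.1]{dptw}, which equals $\frac23$ at $\gamma=\frac23$, where $b^*=0$ forces the value $1$. Neither theorem depends on that expression.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ahs} E.~A\"id\'ekon, Y.~Hu and Z.~Shi, \emph{Boundedness of discounted tree sums}, arXiv:2409.01048.

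\bibitem{part1} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, \emph{Doubly stochastic Yule cascades (Part I): The explosion problem in the time-reversible case}, arXiv:2103.06912.

\bibitem{part2} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, \emph{Doubly stochastic Yule cascades (Part II): The explosion problem in the non-reversible case}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{59} (2023), 1907--1933.

\bibitem{dptw} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, \emph{Navier-Stokes equations with fractional dissipation and associated doubly stochastic Yule cascades}, arXiv:2509.10806.

\bibitem{kraichnan} R.~H.~Kraichnan, \emph{Inertial ranges in two-dimensional turbulence}, Phys. Fluids \textbf{10} (1967), 1417--1423.

\bibitem{landkof} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{lejan} Y.~Le Jan and A.~S.~Sznitman, \emph{Stochastic cascades and 3-dimensional Navier-Stokes equations}, Probab. Theory Related Fields \textbf{109} (1997), 343--366.

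\bibitem{shi} Z.~Shi, \emph{Branching Random Walks}, Lecture Notes in Mathematics 2151, Springer, 2015.

\bibitem{zlf} V.~E.~Zakharov, V.~S.~L'vov and G.~Falkovich, \emph{Kolmogorov Spectra of Turbulence I: Wave Turbulence}, Springer, 1992.

\end{thebibliography}
\end{document}
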